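\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Local Search for Colourful Carath\'eodory Is Exponential,\\ Even When Almost Half of the Points Change at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The colourful Carath\'eodory theorem is proved by local search: one exchanges vertices of a colourful simplex to bring it closer to the origin. It is natural to ask whether this search can be made polynomial by a good pivot rule, by exchanging many vertices at once, or by allowing steps that move away from the origin. We show that none of these helps in the worst case. For every $\eps>0$ and $B\geq 1$ we construct an instance in $\R^d$, with at most three points per colour, and a starting simplex. From this start, every route to a solution that exchanges at most $(\frac12-\eps)d$ vertices per step, and stays within $B$ times the initial distance, has $2^{\Omega(d)}$ steps. The encoding length is polynomial in $d$ and $\log B$. The exchange size is optimal up to a constant factor: for three points per colour, exchanges of size $(\frac23+\eps)(d+1)$ always allow a descent with $O(1/\eps)$ steps.
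\end{abstract}

\section{Introduction}\label{sec:intro}
The colourful Carath\'eodory theorem of B\'ar\'any \cite{barany} concerns $d+1$ finite sets in $\R^d$, called colour classes. It states that if each class has the origin in its convex hull, then one can pick one point from each class so that the chosen points have the origin in their convex hull too. Among its consequences is Tverberg's theorem \cite{sarkaria}.

The proof is an algorithm. If the current colourful simplex misses the origin, then one of its vertices can be exchanged for another point of the same colour so that the simplex gets closer. B\'ar\'any and Onn \cite{baranyonn} analysed this algorithm and a cheaper variant. They bounded the number of iterations in terms of a condition number, and asked whether the problem can be solved in polynomial time. Meunier and Sarrabezolles \cite{ms} later gave a variant that works like the simplex method. The same local search places the problem in the class PLS \cite{mmss}.

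Whether this local search can be made to run in polynomial time is a basic question about it. A lower bound for one pivot rule would not answer the question, since the algorithm is usually free to choose the entering point. Even a lower bound for all pivot rules would leave two standard remedies. One can enlarge the neighbourhood, by exchanging several points in one step. One can also accept steps that increase the distance to the origin, as long as it stays below some threshold.

\paragraph{Contributions.} We answer the question negatively, with both remedies allowed at the same time. Our main result (Theorem~\ref{thm:main}) gives an instance and a starting simplex from which \emph{every} sequence of colourful simplices that reaches a solution does one of the following:
\begin{itemize}
\item it exchanges more than $(\frac12-\eps)d$ points in a single step;
\item it visits a simplex whose distance to the origin is more than $B$ times the initial distance;
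\item it has $2^{\Omega(d)}$ steps.
\end{itemize}
Here $B$ is arbitrary, and it can be exponential in $d$ while the input has polynomial size. The statement is about the existence of a short sequence. It therefore applies to algorithms with randomness, memory or unlimited time per step. It also holds for unit vectors in general position (Corollary~\ref{cor:generic}). In Section~\ref{sec:large} we show that, for classes of size three, the constant $\frac12$ cannot be replaced by any constant larger than $\frac23$.

The idea is as follows. A simplex of our instance can only be close to the origin if it meets a fixed line through the origin. The meeting point determines a real number, which we think of as the reading of a clock. The vertices of the simplex have to spell out several Gray codes of this reading, and together these form a word of an error-correcting code. Hence an exchange of less than about half of the vertices can move the clock only by an exponentially small amount. The hypothesis of the theorem forces us to add further points to the classes, and we show that these give no shortcut.

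\paragraph{Related work.} Deza, Huang, Stephen and Terlaky \cite{deza} compared several algorithms for the problem. They found examples in fixed dimension on which the second algorithm of B\'ar\'any and Onn alternates between simplices for a long time. Mulzer and Stein \cite{mulzerstein} showed that the local search problem is PLS-complete if the classes are not required to contain the origin in their convex hulls. We know of no published lower bound that is superpolynomial in the dimension under the hypothesis of the theorem.

The closest relative of B\'ar\'any's algorithm is Wolfe's method for the nearest point of a polytope. De Loera, Haddock and Rademacher \cite{dhr} showed that it is exponential for one insertion rule. Disser and Mosis \cite{dissermosis} showed that it generalizes the simplex method, and they ask about lower bounds for all insertion rules. Instances on which all paths of a given kind are exponentially long are known for discrete local search \cite{sy}, for Lemke paths \cite{morris}, and for shadow paths on polytopes \cite{blackxue}.

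We borrow three ideas. Forcing a line through exponentially many cones in Gray code order goes back to Murty's examples for complementary pivoting and parametric linear programming \cite{murty78,murty80}, which follow Klee and Minty \cite{km}. Our passage from nearest points to linear equations (Lemma~\ref{lem:axis}) is a form of Hoffman's error bound \cite{hoffman}, and is close in spirit to \cite{dissermosis}. Finally, Lemma~\ref{lem:code} is a random coding argument, and Proposition~\ref{prop:upper} uses the Plotkin bound \cite{plotkin}.

\section{Preliminaries}\label{sec:prelim}
\paragraph{A configuration} in $\R^d$ is a family of $d+1$ finite sets, the \emph{classes}, each of which has the origin in its convex hull. A \emph{transversal} $T$ is a choice of one point from each class. We write $\delta(T)$ for the Euclidean distance from the origin to $\conv T$, and call $T$ a \emph{solution} if $\delta(T)=0$.

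\paragraph{B\'ar\'any's algorithm} starts from any transversal $T$ and repeats the following steps.
\begin{enumerate}
\item Find the point $x$ of $\conv T$ nearest to the origin. If $x=0$, stop.
\item Choose a class such that $x$ lies in the convex hull of the other $d$ points of $T$.
\item Replace the point of this class by a point $p$ of the same class with $\langle p,x\rangle\leq 0$.
\end{enumerate}
The class in step 2 exists by Carath\'eodory's theorem, applied in the hyperplane that supports $\conv T$ at $x$. The point in step 3 exists because the class has the origin in its convex hull. The segment from $x$ to $p$ contains points shorter than $x$, so $\delta$ strictly decreases. A \emph{pivot rule} specifies the choices in steps 2 and 3.

Our lower bound covers the following more general sequences.

\begin{definition}
A \emph{$(k,B)$-walk} with $N$ steps is a sequence of transversals $T_0,T_1,\dots,T_N$ such that consecutive transversals differ in at most $k$ classes, and $\delta(T_j)\leq B\,\delta(T_0)$ for all $j$.
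\end{definition}

Every run of B\'ar\'any's algorithm is a $(1,1)$-walk.

\paragraph{The tent map} is the function $\Lambda:\R\to\R$ given by $\Lambda(u)=1-2|u|$. We write $\Lambda^i$ for its $i$-th iterate. Fix a positive integer $n$. A word $\sigma\in\{+,-\}^n$ is an \emph{itinerary} of $u\in\R$ if $\sigma_i\Lambda^{i-1}(u)\geq 0$ for $i=1,\dots,n$. The \emph{breakpoints} are the numbers $j2^{1-n}$ with $j\in\mathbb Z$ and $|j|<2^{n-1}$. They divide $\R$ into $2^n$ closed intervals, which we call \emph{cells}. Each cell meets $[-1,1]$ in an interval of length $2^{1-n}$.

\begin{lemma}\label{lem:tent}
The following hold.
\begin{enumerate}
\item A number $u$ is a breakpoint if and only if $\Lambda^{i-1}(u)=0$ for some $i\in\{1,\dots,n\}$.
\item The numbers with a given itinerary form a cell. This gives a bijection between words and cells.
\item The words of adjacent cells differ in exactly one letter. The word of the leftmost cell has only minus signs.
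\end{enumerate}
\end{lemma}
\begin{proof}
Items 1 and 2 are clear for $n=1$. For $n>1$, the number $u$ has itinerary $\sigma$ if and only if $\sigma_1u\geq 0$ and $\Lambda(u)$ has itinerary $\sigma_2\cdots\sigma_n$. The map $\Lambda$ sends each of the two closed half-lines at $0$ affinely onto $(-\infty,1]$. The preimages of the breakpoints for $n-1$ are exactly the nonzero breakpoints for $n$. So items 1 and 2 follow by induction.

For item 3, the words of two adjacent cells are both itineraries of their common endpoint. The orbit of this endpoint visits $0$ only once, because $0\mapsto1\mapsto-1\mapsto-1$. Hence the words can differ in only one letter. The last claim holds because $-1$ is a fixed point of $\Lambda$.
\end{proof}

\section{From the tent map to colourful simplices}\label{sec:main}
In this section we construct the instance and prove the lower bound. Fix $0<\eps<\frac12$ and an integer $B\geq1$, and put
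\[
\mu=\frac{\eps^2}{8},\qquad s=\left\lceil\frac3\mu\right\rceil,\qquad r=\left\lceil\frac{2(s+2)}{\eps}\right\rceil .
\]
We assume throughout that $d$ is large in terms of $\eps$, and hidden constants may depend on $\eps$. Write
\[
d=r(n+1)+m\qquad\text{with } 2\leq m\leq r+1 .
\]
We have $r-s-2\geq(1-\frac\eps2)r$ and $(1-\frac\eps2)(\frac12-\frac\eps2)>\frac12-\eps$. Therefore, for large $d$,
\begin{equation}\label{eq:count}
(r-s-2)\left(\left(\tfrac12-\tfrac\eps2\right)n-1\right)>\left(\tfrac12-\eps\right)d .
\end{equation}

A single Gray code is of no use against large exchanges, since distant numbers can have almost the same itinerary. We therefore use $r$ of them, each applied to a different affine function of the clock.

\begin{lemma}\label{lem:code}
There are integer multiples $\alpha_c\in(\frac14,\frac12]$ and $\beta_c\in(0,\frac14]$ of $2^{-4n}$, for $c=1,\dots,r$, such that the functions $f_c(\zeta)=\alpha_c\zeta+\beta_c$ have the following properties.
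\begin{enumerate}
\item For every $\zeta\in\R$, there is at most one $c$ for which $f_c(\zeta)$ is a breakpoint.
\item Let $\zeta\in[0,1]$ and $\zeta'\in\R$ with $|\zeta-\zeta'|\geq2^{-\mu n}$. Then there are fewer than $s$ indices $c$ for which some itinerary of $f_c(\zeta)$ and some itinerary of $f_c(\zeta')$ differ in at most $(\frac12-\frac\eps2)n$ letters.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose all $\tilde\alpha_c\in(\frac14,\frac12]$ and $\tilde\beta_c\in(0,\frac14]$ independently and uniformly, and let $\tilde f_c(\zeta)=\tilde\alpha_c\zeta+\tilde\beta_c$. Obtain $\alpha_c$ and $\beta_c$ by rounding up to multiples of $2^{-4n}$. We show that each item fails with probability tending to $0$ as $n\to\infty$.

\emph{Item 1.} Fix $c\neq c'$ and breakpoints $y,y'$. Given $\alpha_c,\beta_c$ and $\alpha_{c'}$, at most one value of $\beta_{c'}$ allows a common solution of $f_c(\zeta)=y$ and $f_{c'}(\zeta)=y'$. Each value has probability $2^{2-4n}$. So item 1 fails with probability at most $r^24^n2^{2-4n}$.

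\emph{Item 2.} If $|\zeta'|\geq8$, then $|f_c(\zeta')|>1$, and $f_c(\zeta')$ has the same sign as $\zeta'$. Its itinerary does not change if we replace $\zeta'$ by $8$ or $-8$, respectively. Hence it suffices to consider $\zeta'\in[-8,8]$.

Call two numbers \emph{similar} if they have itineraries that differ in at most $(\frac12-\frac\eps2)n+2$ letters. For large $n$ this is at most $(\frac12-\frac\eps3)n$. By Hoeffding's inequality, the number of words within this distance of a given word is at most
\[
2^ne^{-2\eps^2n/9}\leq2^{n-2\mu n}.
\]
Thus the similar pairs in $[-1,1]\times[-4,5]$ form a set of area at most $9\cdot2^{1-n}\cdot2^{n-2\mu n}=18\cdot2^{-2\mu n}$.

Let $\xi\in[0,1]$ and $\xi'\in[-8,8]$ be multiples of $2^{-n}$ with $|\xi-\xi'|\geq2^{-\mu n-1}$. The pair $(\tilde f_c(\xi),\tilde f_c(\xi'))$ lies in the rectangle above. It is the image of $(\tilde\alpha_c,\tilde\beta_c)$ under a linear map with determinant $\xi-\xi'$, so its density is at most $16/|\xi-\xi'|\leq32\cdot2^{\mu n}$. It is therefore a similar pair with probability at most $576\cdot2^{-\mu n}$. The probability that this happens for at least $s$ indices $c$ is at most
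\[
\binom rs576^s\,2^{-\mu sn}=O(8^{-n}).
\]
There are $O(4^n)$ choices of $(\xi,\xi')$. So, with probability tending to $1$, every such choice gives a similar pair for fewer than $s$ indices.

Assume that this holds, and let $\zeta,\zeta'$ be as in item 2 with $|\zeta'|\leq 8$. Let $\xi,\xi'$ be nearest multiples of $2^{-n}$. Then $|\xi-\xi'|\geq2^{-\mu n}-2^{-n}\geq2^{-\mu n-1}$, and
\[
|f_c(\zeta)-\tilde f_c(\xi)|\leq2^{-n-2}+9\cdot2^{-4n}<2^{1-n}.
\]
So any cell containing $f_c(\zeta)$ is equal or adjacent to any cell containing $\tilde f_c(\xi)$. By Lemma~\ref{lem:tent} their words differ in at most one letter. The same holds for $\zeta'$ and $\xi'$. Hence each index $c$ counted in item 2 makes $\tilde f_c(\xi)$ and $\tilde f_c(\xi')$ similar, and there are fewer than $s$ of these.
\end{proof}

\paragraph{The configuration.} Fix $\alpha_c$ and $\beta_c$ as in Lemma~\ref{lem:code}. We name the $d$ unit vectors of $\R^d$ as follows:
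\[
e_{c,i}\quad(1\leq c\leq r,\ 1\leq i\leq n+1),\qquad g_l\quad(1\leq l\leq m-1),\qquad e_* .
\]
We call the $e_*$-coordinate \emph{vertical} and the others \emph{horizontal}. Put
\begin{gather*}
\kappa_i=\frac{8^{-i}}{4r},\qquad \eta=\frac{\kappa_n}{6B},\qquad D=\frac{2^{4n}}{\eta},\\
\Delta=(d+2)!\,(2D)^{d+2},\qquad\theta=\frac1{2\Delta}.
\end{gather*}
Note that $D$ is an integer. The configuration has four kinds of classes.
\begin{itemize}
\item There are $m$ \emph{ballast classes} $\{b_l,-b_l\}$. With the convention $g_m=0$, they are given by
\[
b_1=g_1-\eta\sum_{c=1}^r\Big(\beta_ce_{c,1}+\sum_{i=2}^{n+1}e_{c,i}\Big),\qquad b_l=g_l-g_{l-1}\quad(2\leq l\leq m).
\]
\item There is one \emph{clock class} $\{p,-p\}$, where $p=\theta e_*-\sum_{c=1}^r\alpha_ce_{c,1}$.
\item For $1\leq c\leq r$ and $1\leq i\leq n$, let $v_{c,i}=2e_{c,i+1}-\theta\kappa_ie_*$. The \emph{gate} $(c,i)$ is the class
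\[
\{\,v_{c,i}+e_{c,i},\ \ v_{c,i}-e_{c,i},\ \ -v_{c,i}\,\}.
\]
We call these its \emph{plus point}, \emph{minus point} and \emph{neutral point}. The first two are the \emph{signed} points. The gates $(c,1),\dots,(c,n)$ form \emph{chain} $c$.
\item There are $r$ \emph{end classes} $\{e_{c,n+1},-e_{c,n+1}\}$.
\end{itemize}
This makes $m+1+rn+r=d+1$ classes. Each has the origin in its convex hull; for a gate, use the weights $\frac14,\frac14,\frac12$. All horizontal coordinates are multiples of $1/D$ and have absolute value at most $2$.

\paragraph{Vertical combinations.} Give nonnegative weights to the points of a transversal $T$, with total weight $W>0$. Let $t_l$, $z$ and $u_{c,n+1}$ be the resulting signed coefficients of $b_l$, $p$ and $e_{c,n+1}$. If the point from gate $(c,i)$ has weight $\lambda$, then it contributes $u_{c,i}e_{c,i}+a_{c,i}v_{c,i}$, where
\begin{equation}\label{eq:gate}
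(u_{c,i},a_{c,i})=\begin{cases}(\lambda,\lambda)&\text{for the plus point,}\\(-\lambda,\lambda)&\text{for the minus point,}\\(0,-\lambda)&\text{for the neutral point.}\end{cases}
\end{equation}
The vertical coordinate of the weighted sum is $\theta h$, where
\[
h=z-\sum_{c,i}\kappa_ia_{c,i}.
\]

We call the weights a \emph{vertical combination} of $T$ if all horizontal coordinates of the weighted sum vanish. The coordinates $g_l$ then say that all $t_l$ have a common value $t$. With $\tau=\eta t$, the other horizontal coordinates say that
\begin{equation}\label{eq:chain}
u_{c,1}=\alpha_cz+\beta_c\tau,\qquad u_{c,i+1}=\tau-2a_{c,i}\quad(1\leq i\leq n).
\end{equation}
Let $A=\sum_{c,i}|a_{c,i}|$ be the total weight of the gates. By \eqref{eq:chain}, the end classes have total weight at most $r|\tau|+2A$, so
\begin{equation}\label{eq:weight}
W\leq m|t|+|z|+r|\tau|+3A .
\end{equation}
If $\tau>0$, we call $\zeta=z/\tau$ the \emph{reading} of the combination. If $\tau=z=0$, we call the combination \emph{null}.

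Because $\theta$ is tiny, vertical combinations determine $\delta$ up to a factor of two whenever $\delta$ is small.

\begin{lemma}\label{lem:axis}
Let $T$ be a transversal.
\begin{enumerate}
\item Every vertical combination of $T$ satisfies $\delta(T)\leq\theta|h|/W$.
\item If $\delta(T)\leq\theta$, then $T$ has a vertical combination with $\theta|h|/W\leq2\delta(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 holds because $\theta(h/W)e_*\in\conv T$.

For item 2, let $U$ be the matrix whose columns are the horizontal parts of the points of $T$. Consider the polytope
\[
Q=\Big\{(\lambda,\rho)\in\R^{d+1}\times\R:\ \lambda\geq0,\ \textstyle\sum_j\lambda_j=1,\ \|U\lambda\|_\infty\leq\rho\leq2\Big\}.
\]
It is defined by linear constraints with integer data of absolute value at most $2D$. By Cramer's rule, each vertex of $Q$ has $\rho=0$ or $\rho\geq1/\Delta$.

Let $\lambda$ represent the point of $\conv T$ nearest to the origin, and let $\rho=\|U\lambda\|_\infty$. Then $\rho\leq\delta(T)$ and $\theta|h(\lambda)|\leq\delta(T)$. Write $(\lambda,\rho)$ as a convex combination of vertices of $Q$. The vertices with positive last coordinate get total weight $\nu\leq\Delta\delta(T)\leq\frac12$. Hence $\lambda=(1-\nu)\lambda'+\nu\lambda''$ for probability vectors $\lambda',\lambda''$ with $U\lambda'=0$. Since $|h|\leq1$ on all probability vectors, we get
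\[
|h(\lambda')|\leq|h(\lambda)|+2\nu\leq\frac{\delta(T)}{\theta}+2\Delta\delta(T)=\frac{2\delta(T)}{\theta}.
\]
So $\lambda'$ is the required combination.
\end{proof}

Next we bound $h$ from below. The point is that a neutral point raises $h$ by more than the later gates of its chain can lower it.

\begin{lemma}\label{lem:height}
Consider a vertical combination of any transversal.
\begin{enumerate}
\item If it is null, then $h/W\geq B\eta$.
\item If $\tau>0$ and its reading lies in $[\frac14,\frac34]$, then $h/W\geq\eta/(14m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $\tau\geq0$ and $z\geq0$. Fix a chain, omit its index, and write $a^+=\max(a,0)$. By \eqref{eq:gate} we have $a_i^+\leq|u_i|$. So \eqref{eq:chain} gives $a_1^+\leq z+\tau$, and $a_{i+1}^+\leq\tau+2|a_i|$ for $i<n$. Using $-a=|a|-2a^+$ and $4\kappa_{i+1}=\frac12\kappa_i$, we obtain
\begin{align*}
-\sum_{i=1}^n\kappa_ia_i&\geq\sum_{i=1}^n\kappa_i|a_i|-2\kappa_1z-2\tau\sum_{i=1}^n\kappa_i-4\sum_{i=1}^{n-1}\kappa_{i+1}|a_i|\\
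&\geq\frac12\sum_{i=1}^n\kappa_i|a_i|-\frac{z}{16r}-\frac{\tau}{14r}.
\end{align*}
We sum this over the $r$ chains and use $\frac12\kappa_i\geq\frac12\kappa_n=3B\eta$. This yields
\begin{equation}\label{eq:height}
h\geq\frac{15}{16}z-\frac1{14}\tau+3B\eta A .
\end{equation}

\emph{Item 1.} Here $W\leq3A$ by \eqref{eq:weight}, and $h\geq3B\eta A$ by \eqref{eq:height}.

\emph{Item 2.} Since $z\geq\tau/4$ and $\frac{15}{64}-\frac1{14}\geq\frac17$, inequality \eqref{eq:height} gives $h\geq\tau/7+3\eta A$. Since $z\leq\tau$ and $(r+1)\eta\leq1$, inequality \eqref{eq:weight} gives $W\leq2m\tau/\eta+3A$. Together these imply $h\geq\eta W/(14m)$.
\end{proof}

The last lemma says that even a very large exchange hardly changes the reading.

\begin{lemma}\label{lem:step}
Let $T$ and $T'$ be transversals that differ in at most $(\frac12-\eps)d$ classes. Suppose that $T$ has a vertical combination with $\tau>0$ and reading $\zeta\in[0,1]$. Then every vertical combination of $T'$ that is not null has $\tau'>0$, and its reading $\zeta'$ satisfies $|\zeta'-\zeta|<2^{-\mu n}$.
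\end{lemma}
\begin{proof}
We mark the quantities belonging to $T'$ with a prime. We first describe $T$. Suppose that $T$ uses signed points in the gates $(c,1),\dots,(c,i-1)$. Then $a_{c,j}=|u_{c,j}|$ for $j<i$, and \eqref{eq:chain} gives
\[
u_{c,j}=\tau\,\Lambda^{j-1}(f_c(\zeta))\qquad\text{for all } j\leq i .
\]
If $T$ uses the neutral point in gate $(c,i)$, then $u_{c,i}=0$, so $f_c(\zeta)$ is a breakpoint by Lemma~\ref{lem:tent}. By item 1 of Lemma~\ref{lem:code}, this happens in at most one chain. In every other chain $c$, the signs chosen by $T$ form an itinerary of $f_c(\zeta)$. This argument works for any real reading, so it also applies to $T'$ if $\tau'>0$.

We now rule out the two ways in which the conclusion can fail.
\begin{itemize}
\item Suppose $\tau'>0$ and $|\zeta'-\zeta|\geq2^{-\mu n}$. At most two chains contain a neutral point of $T$ or $T'$. By item 2 of Lemma~\ref{lem:code}, there are at least $r-s-2$ other chains in each of which $T$ and $T'$ differ in more than $(\frac12-\frac\eps2)n$ gates. By \eqref{eq:count}, this is too many.

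\item Suppose $\tau'\leq0$. We claim that $T'$ has at most one plus point in each chain.

If $\tau'<0$, then a signed point in gate $(c,i)$ gives $a'_{c,i}\geq0$, and hence $u'_{c,i+1}<0$. So the next gate holds its minus point, and so do all later gates of the chain. If $\tau'=0$, then $z'\neq0$ because the combination is not null. Thus $u'_{c,1}\neq0$, which forces $a'_{c,1}>0$. By induction $u'_{c,i}<0$ and $a'_{c,i}>0$ for $2\leq i\leq n$. This proves the claim.

The itinerary of $f_c(-8)$ has only minus signs. So item 2 of Lemma~\ref{lem:code}, applied to $\zeta$ and $-8$, shows that there are at least $r-s-1$ chains in each of which $T$ has more than $(\frac12-\frac\eps2)n$ plus points. In each of these, $T$ and $T'$ differ in more than $(\frac12-\frac\eps2)n-1$ gates. By \eqref{eq:count}, this is again too many.\qedhere
\end{itemize}
\end{proof}

\paragraph{The lower bound.} We can now combine the lemmas.

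\begin{theorem}\label{thm:main}
For every $0<\eps<\frac12$ there are constants $\gamma>0$, $K\geq 1$ and $d_0$ with the following property. For all integers $d\geq d_0$ and $B\geq1$, there are a configuration in $\R^d$ and a transversal $T_0$ such that:
\begin{enumerate}
\item Every class has at most three points. All points have norm in $[1,K]$, and their coordinates are rational numbers with $O(d^2+d\log B)$ bits.
\item $T_0$ is not a solution.
\item Every $\big((\frac12-\eps)d,B\big)$-walk $T_0,\dots,T_N$ with $\delta(T_N)<\delta(T_0)/14$ has $N\geq2^{\gamma d}$.
\end{enumerate}
In particular, every such walk from $T_0$ to a solution has at least $2^{\gamma d}$ steps.
\end{theorem}
\begin{proof}
We use the configuration above. All requirements that $d$ be large depended only on $\eps$.

\emph{Item 1.} The points of the ballast classes, gates and end classes have norm in $[1,3]$. We also have $\sqrt r/4\leq\|p\|\leq\sqrt r$ and $r\geq16$, so we can take $K=\sqrt r$. The bound on the number of bits follows from $D=2^{O(d)}B$ and the definition of $\theta$.

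\emph{Items 2 and 3.} Put
\[
t=1,\qquad\tau=\eta,\qquad z=\eta/2,\qquad u_{c,i}=\eta\,\Lambda^{i-1}\big(f_c(\tfrac12)\big),\qquad a_{c,i}=|u_{c,i}| .
\]
These numbers satisfy \eqref{eq:chain}. Let $T_0$ consist of the points $b_l$, the point $p$, and in each gate and end class a point whose sign agrees with $u_{c,i}$. The numbers then describe a vertical combination of $T_0$ with reading $\frac12$. It has $W\geq m$ and $h\leq z=\eta/2$, and $h>0$ by Lemma~\ref{lem:height}. So item 1 of Lemma~\ref{lem:axis} gives
\begin{equation}\label{eq:start}
\delta(T_0)\leq\frac{\theta\eta}{2m}.
\end{equation}

Let $T_0,\dots,T_N$ be any $\big((\frac12-\eps)d,B\big)$-walk with $N+1\leq2^{\mu n}/4$. By \eqref{eq:start}, every $T_j$ has $\delta(T_j)\leq B\theta\eta/(2m)\leq\theta$. Using item 2 of Lemma~\ref{lem:axis}, choose for each $j$ a vertical combination of $T_j$ with
\begin{equation}\label{eq:chosen}
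\frac{|h_j|}{W_j}\leq\frac{2\delta(T_j)}{\theta}\leq\frac{B\eta}{m}<B\eta .
\end{equation}
By item 1 of Lemma~\ref{lem:height}, none of these combinations is null.

We apply Lemma~\ref{lem:step} first to $T=T'=T_0$, with the combination of reading $\frac12$, and then to each step of the walk. By induction on $j$, the combination chosen for $T_j$ has $\tau_j>0$, and its reading satisfies
\[
\left|\zeta_j-\tfrac12\right|<(j+1)\,2^{-\mu n}\leq\tfrac14 .
\]
So item 2 of Lemma~\ref{lem:height} applies to $T_N$. Together with \eqref{eq:chosen} and \eqref{eq:start}, it gives
\[
\delta(T_N)\geq\frac{\theta\eta}{28m}\geq\frac{\delta(T_0)}{14}.
\]
For $N=0$, the first inequality proves item 2. It also follows that a walk as in item 3 has $N>2^{\mu n}/4-1$. Since $n\geq d/r-3$, this is at least $2^{\gamma d}$ for $\gamma=\mu/(2r)$ and large $d$.
\end{proof}

In particular, B\'ar\'any's algorithm needs $2^{\gamma d}$ iterations from $T_0$ under every pivot rule. Some algorithms do not compute $\delta$, but maintain a point of the current simplex whose norm never increases. Examples are the second algorithm of \cite{baranyonn} and the simplex-like algorithm of \cite{ms}. If that point initially has norm at most $B\,\delta(T_0)$, then the run is a $(1,B)$-walk and the same bound holds.

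\subsection{Unit vectors and general position}
Our configuration is degenerate, since its classes lie in lines and planes. The algorithms are often stated for unit vectors in general position, with the origin in the interior of each convex hull. Because $B$ is arbitrary, the lower bound carries over to that setting.

\begin{corollary}\label{cor:generic}
Let $\eps$, $\gamma$ and $d_0$ be as in Theorem~\ref{thm:main}, and let $d\geq d_0$ and $B\geq1$. There are a configuration in $\R^d$ and a transversal $\hat T_0$ such that:
\begin{enumerate}
\item Each class consists of $d+1$ unit vectors and has the origin in the interior of its convex hull.
\item Any $d$ points of the configuration are linearly independent.
\item Every $\big((\frac12-\eps)d,B\big)$-walk from $\hat T_0$ to a solution has at least $2^{\gamma d}$ steps.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\lceil5KB\rceil$ in place of $B$. Let $\delta_0=\delta(T_0)$ and $\rho=\delta_0/20$. By \eqref{eq:start} we have $\rho<\frac12$.

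A class with $j$ points spans a linear subspace of dimension $j-1$, and its points have a strictly positive linear dependence. Replace one of them by the $d-j+2$ vertices of a small simplex that is centred at this point and parallel to a complementary subspace. The class now has $d+1$ points that span $\R^d$ and still have a strictly positive dependence. So the origin is in the interior of their convex hull. A small perturbation preserves this and gives item 2. We do all this so that each new point is within $\rho$ of the old point it came from, which we call its \emph{parent}. Finally, we scale all points to unit length, which gives item 1.

The scaling factors lie in $[1/(2K),2]$. Each convex combination of scaled points is a convex combination of the unscaled points multiplied by a factor in this range, and every combination of the unscaled points arises in this way. So if a new transversal $\hat T$ has parents $T$, then
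\[
\frac{\delta(T)-\rho}{2K}\leq\delta(\hat T)\leq2\big(\delta(T)+\rho\big).
\]
Let $\hat T_0$ have parents $T_0$. If $\delta(\hat T)\leq B\,\delta(\hat T_0)$, then
\[
\delta(T)\leq\rho+4KB(\delta_0+\rho)\leq5KB\,\delta_0 .
\]
If $\hat T$ is a solution, then $\delta(T)\leq\rho<\delta_0/14$. Passing to parents does not increase the number of classes in which two transversals differ. Hence the parents of a walk as in item 3 form a walk as in item 3 of Theorem~\ref{thm:main}.
\end{proof}

\section{Larger exchanges and short descents}\label{sec:large}
Theorem~\ref{thm:main} rests on the existence of exponentially many transversals that are pairwise far apart. If the classes are small and the exchanges are large enough, then such a family cannot exist, and there is always a short descent.

\begin{proposition}\label{prop:upper}
Let $q\geq2$ and $\eps>0$, and consider a configuration in $\R^d$ whose classes have at most $q$ points. Let $k=(1-\frac1q+\eps)(d+1)$. From every transversal there is a $(k,1)$-walk to a solution that has at most $1+2/\eps$ steps and along which $\delta$ strictly decreases.
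\end{proposition}
\begin{proof}
Take a run of B\'ar\'any's algorithm from the given transversal. Choose a shortest subsequence that has the same first and last member, and in which consecutive members differ in at most $k$ classes. It exists because $k\geq1$. Let $N$ be its number of steps.

By minimality, members that are not consecutive differ in more than $k$ classes. Taking every second member gives $L=\lfloor N/2\rfloor+1$ transversals that pairwise differ in more than $k$ classes. If $L=1$, then $N\leq1$ and we are done.

Otherwise we count as in the Plotkin bound. By the Cauchy--Schwarz inequality, in each class at most $(1-\frac1q)L^2$ ordered pairs of these transversals choose different points. Hence
\[
L(L-1)\,k<\left(1-\tfrac1q\right)L^2(d+1).
\]
This gives $\eps(L-1)<1$, and so $N\leq2L-1<1+2/\eps$.
\end{proof}

For classes with at most three points, we conclude the following. Exchanging a fraction $\frac12-\eps$ of the points per step can require exponentially many steps, while a fraction $\frac23+\eps$ always allows $O(1/\eps)$ steps. The proposition only asserts that such a descent exists, and gives no efficient way to find it.

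\section{Discussion and future work}\label{sec:discussion}
We showed that local search on the distance to the origin has exponential worst-case behaviour for the colourful Carath\'eodory problem. Neither neighbourhoods of linear size nor a large allowance for uphill moves changes this. As $B$ is arbitrary, the lower bound for reaching a solution also holds if $\delta$ is replaced by any function that agrees with it up to a factor given in advance, such as the distance in an $\ell_p$-norm.

The theorem is a statement about walks from a given start. It does not show that finding a solution is computationally hard. It also does not cover methods that restart from an unrelated simplex, or that adapt the geometry to the instance by a badly conditioned linear map.

We did not determine the exact exchange size at which the behaviour changes. For classes of size three, the critical fraction lies between $\frac12$ and $\frac23$. For larger classes, Proposition~\ref{prop:upper} leaves room for fractions close to $1$. Our method stops at $\frac12$ because each gate records only one binary digit. Going further would need a gate that is forced to run through more than two of its points.

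Finally, the exponent $\gamma$ in our proof is of order $\eps^5$, and we made no attempt to optimize it. The functions $f_c$ in Lemma~\ref{lem:code} are chosen at random, and it would be interesting to have an explicit choice.

\end{document}
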